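\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\LR}{\mathrm{LR}}
\newcommand{\TB}{\mathrm{TB}}

\begin{document}

\title{A Short Proof of Dependent Percolation on $\ZZ^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study bond percolation on the square lattice with weak bonds placed along randomly chosen infinite ladders in both directions. De Lima, Sidoravicius and Vares showed that percolation survives whenever the strong bonds are supercritical and the weak ladders are rare enough. We give a short proof of their theorem in its full range of parameters. To an event of probability $\pi$ we assign the resistance $\pi^{-50}-1$, and we show that a series-parallel renormalization halves a bound on the mean resistance at each step. The only facts taken from percolation theory are Harris' inequality and the crossing of rectangles for $p>1/2$. The argument also gives Hoffman's theorem on the randomly stretched lattice, with explicit constants.
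\end{abstract}

\section{Introduction}

When the defects of a random medium extend along entire lines, correlations do not decay, and it becomes delicate even to show that a percolative phase exists. Disorder of this kind goes back to the Ising models of McCoy and Wu \cite{MW}. It was studied for the contact process by Bramson, Durrett and Schonmann \cite{BDS}, and for oriented percolation by Kesten, Sidoravicius and Vares \cite{KSV}. For the lattice randomly stretched in every coordinate direction, percolation was established by Jonasson, Mossel and Peres \cite{JMP} in dimension $d\ge3$ and by Hoffman \cite{Ho} in the plane. Hil\'ario, S\'a, Sanchis and Teixeira \cite{HSST} later found a simpler proof of Hoffman's theorem; see \cite{BSSS} for a recent use of that theorem. The present paper is about the planar model of de Lima, Sidoravicius and Vares \cite{LSV}, which they analysed with the multi-scale machinery of \cite{KSV}.

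Let us describe the model and the theorem. The graph is $\ZZ_+^2$, where $\ZZ_+=\{0,1,\dots\}$, with its nearest neighbour bonds. These are partitioned into the \emph{ladders}
\[
\cE^H_i=\{\langle(i,y),(i+1,y)\rangle: y\in\ZZ_+\},\qquad
\cE^V_i=\{\langle(x,i),(x,i+1)\rangle: x\in\ZZ_+\},
\]
for $i\in\ZZ_+$. The environment $\xi=(\xi^H,\xi^V)$ consists of two independent i.i.d.\ Bernoulli sequences of parameter $\delta$. For $a\in\{H,V\}$, the ladder $\cE^a_i$ is \emph{bad} if $\xi^a_i=1$ and \emph{good} otherwise. For $i\ge1$, the line $\{x=i\}$ is \emph{useless} if $\xi^H_{i-1}=\xi^H_i=1$, and the line $\{y=i\}$ is useless if $\xi^V_{i-1}=\xi^V_i=1$. All other lines, including the two axes, are \emph{useful}. A bond is useful or useless according to the line that contains it.

Fix $0<p_b<p_g<1$. Given $\xi$, the bonds are open or closed independently, with law $\PP_\xi$ determined by
\[
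\PP_\xi\{f\text{ is open}\}=
\begin{cases}
0&\text{if $f$ is useless},\\
p_g&\text{if $f$ is useful and its ladder is good},\\
p_b&\text{if $f$ is useful and its ladder is bad}.
\end{cases}
\]
We write $\PP$ for the joint law of the environment and the bonds, $\EE$ for its expectation, and $\{v\leftrightarrow\infty\}$ for the event that the open cluster of $v$ is infinite. Recall that $p_c=\frac12$.

\begin{theorem}[{\cite[Theorem 1.1]{LSV}}]\label{main}
Let $p_g>p_c$ and $p_b>0$. There is $\widehat\delta(p_b,p_g)>0$ such that, for every $\delta<\widehat\delta(p_b,p_g)$,
\[
\PP_\xi\{0\leftrightarrow\infty\}>0\quad\text{for almost every }\xi .
\]
In particular $\PP\{0\leftrightarrow\infty\}>0$.
\end{theorem}

Our contribution is the proof. The earlier arguments describe how defects cluster, give each cluster an integer weight, and estimate the cost of crossing a cluster of given weight. In \cite{LSV} this requires the masses, levels and descending decompositions of \cite{KSV}, and the central crossing estimate is quoted from that paper. The simplest approach we know of is the one of \cite{HSST}, written for the stretched lattice with $p$ close to $1$. It attaches two labels to each interval, bounds their joint law by one induction, and controls crossings of columns of every difficulty by a second one. A further block argument is needed to reach all $p>p_c$.

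Here the defects are never classified. Each renormalized ladder carries one real number, which bounds the \emph{resistance} $\pi^{-50}-1$ of its bonds, $\pi$ being the probability that the bond is open. These numbers are i.i.d.\ at every scale, and we follow only their mean. A bond of the next scale is built from parallel pairs of chains of old bonds. Forming the chains multiplies the mean resistance by about $12$ at most, and doubling them divides it by $25$. The large exponent is what makes this work: a second attempt can at best double a small probability, but that reduces a high negative power of it by a large factor. The argument covers all $p_g>p_c$ at once.

Several ingredients have predecessors. Gluing crossings along a strip and then using two disjoint strips is the classical rescaling argument for homogeneous percolation, see \cite{ACCFR}. Cutting the environment into i.i.d.\ blocks, and recording how likely a block is to be passed rather than what it contains, is the point of view of Basu and Sly \cite{BS}, who propagate power-law tail bounds for embedding probabilities. The balance between defects that add up and a fixed gain per scale underlies \cite{Ho,KSV,HSST}. Our moment computation was suggested by the use of generating functions for recursions of that type in \cite{CEGM,DR}. With exponent $1$ instead of $50$, the electrical analogy is familiar from percolation on trees \cite{Ly}. No result of these papers is used below.

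Section~\ref{independent} gives the series and parallel laws for the resistance. Section~\ref{grouping} contains the one estimate needed on the environment, and Section~\ref{renormalization} the renormalization step. Theorem~\ref{main} is proved in Section~\ref{proof}. In Section~\ref{application} we apply the same argument to stretched lattices.

\section{Independent percolation on $\ZZ_+^2$}\label{independent}

In this section $P$ is any law under which the bonds are independent, possibly with different probabilities. An \emph{interval} is a nonempty finite set of consecutive elements of $\ZZ_+$. For intervals $I$ and $J$, let $\LR(I\times J)$ be the event that an open path inside $I\times J$ joins its left side to its right side. Define $\TB(I\times J)$ in the same way with the top and bottom sides. A single vertex counts as an open path. By planarity,
\begin{equation}\label{meet}
\begin{gathered}
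\text{if $I'\subset I$ and $J\subset J'$, then every left-right crossing of $I\times J$}\\
\text{shares a vertex with every top-bottom crossing of $I'\times J'$.}
\end{gathered}
\end{equation}
Indeed, the two paths contain crossings of $I'\times J$ in the two directions.

We use two classical results. The first is Harris' inequality \cite{Ha}, see also \cite[Section 2.2]{Gr}: $P(A\cap B)\ge P(A)P(B)$ for increasing events $A$ and $B$. The second is due to Kesten \cite{Ke}: for homogeneous percolation $P_p$ with $p>\frac12$,
\begin{equation}\label{kesten}
c_N(p):=P_p\big(\LR([0,2N-1]\times[0,N-1])\big)\longrightarrow1\quad\text{as }N\to\infty.
\end{equation}
(If the crossing fails, the subcritical dual process has a path of diameter at least $N$ starting from one of $2N-1$ given sites. This is exponentially unlikely, see \cite[Chapters 5 and 11]{Gr}.)

\begin{definition}
The \emph{resistance} of an event $A$ is
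\[
R(A)=P(A)^{-50}-1\in[0,\infty].
\]
\end{definition}

Enlarging an event lowers its resistance. Also $P(A^c)\le P(A)^{-1}-1\le R(A)$.

\begin{lemma}\label{laws}
\emph{(i) Series law.} If $A_1,\dots,A_n$ are increasing events, then
\[
1+R(A_1\cap\dots\cap A_n)\le\prod_{i=1}^n\big(1+R(A_i)\big).
\]
\emph{(ii) Parallel law.} If $A$ and $B$ are independent events, each of resistance at most $r<\infty$, then $R(A\cup B)\le r/25$.
\end{lemma}

\begin{proof}
Part (i) is Harris' inequality. For (ii), define $q\in[0,1)$ by $1+r=(1-q)^{-50}$, and let $x=(1-q^2)^{-50}\ge1$. Each of the two events fails with probability at most $q$, so $R(A\cup B)\le x-1$. Bernoulli's inequality gives $1/x\ge1-50q^2$, that is, $x-1\le50q^2x$. On the other hand,
\[
r=(1+q)^{50}x-1\ge\big((1+q)^{50}-1\big)x\ge(50q+1225q^2)x\ge25\cdot50q^2x.\qedhere
\]
\end{proof}

\section{The environment. Grouping in pairs}\label{grouping}

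Let $0<\varepsilon\le\frac1{25}$, and let $(r_i)_{i\ge0}$ be i.i.d.\ nonnegative random variables with $\EE r_0\le\varepsilon$. Call an index $i$ \emph{selected} if $i$ is even and $r_i\le2\varepsilon$. By Markov's inequality,
\begin{equation}\label{gamma}
\gamma:=\PP(r_0\le2\varepsilon)\ge\tfrac12 .
\end{equation}
Hence there are almost surely infinitely many selected indices $n_0<n_1<\cdots$. For $m\ge0$, define $s_m$ and $r'_m$ by
\begin{align}
1+s_m&=(1+2\varepsilon)^2\prod_{n_m<i<n_{m+1}}(1+r_i),\label{def-s}\\
1+r'_m&=\Big(1+\frac{s_m}{25}\Big)\Big(1+\frac{2\varepsilon}{25}\Big).\label{def-r}
\end{align}

\begin{lemma}\label{halving}
The variables $(r'_m)_{m\ge0}$ are i.i.d., and $\EE r'_0\le\varepsilon/2$.
\end{lemma}

\begin{proof}
The $n_m$ are stopping times with even values. By the strong Markov property, the strings $(r_{n_m+1},\dots,r_{n_{m+1}})$, $m\ge0$, are i.i.d. Hence so are the $r'_m$.

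Put
\[
u=\EE[1+r_0]\le1+\varepsilon,\qquad
w=\EE\big[(1+r_0)\mathbf 1_{\{r_0>2\varepsilon\}}\big]\le1-\gamma+\varepsilon .
\]
Since $1/u\ge1-\varepsilon$, we have $1/u-w\ge\gamma-2\varepsilon>0$. The event $\{n_1-n_0=2\ell+2\}$ says that the first $\ell$ even indices after $n_0$ are not selected and the next one is. It puts no condition on the $\ell+1$ odd indices in between. Therefore
\[
\EE\prod_{n_0<i<n_1}(1+r_i)=\sum_{\ell\ge0}u^{\ell+1}w^\ell\gamma
=\frac{\gamma}{1/u-w}\le\frac{\gamma}{\gamma-2\varepsilon}\le\frac1{1-4\varepsilon}.
\]
As $\varepsilon\le\frac1{25}$, it follows that
\[
\EE s_0\le\frac{8\varepsilon+4\varepsilon^2}{1-4\varepsilon}\le10\varepsilon
\qquad\text{and}\qquad
\EE r'_0\le\frac{12\varepsilon}{25}+\frac{20\varepsilon^2}{625}\le\frac\varepsilon2.\qedhere
\]
\end{proof}

\section{Renormalization}\label{renormalization}

In this section and in Section~\ref{scales}, $\xi$ may be any random environment such that the bonds are independent under the conditional law $\PP_\xi$. We write $R_\xi$ for the resistance with respect to $\PP_\xi$.

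\subsection{The renormalized lattice}

Let $I_0<I_1<\cdots$ and $J_0<J_1<\cdots$ be two sequences of intervals, where $I<I'$ means $\max I<\min I'$. Gaps between consecutive intervals are allowed. For $m\le n$, write $I_{m,n}=[\min I_m,\max I_n]$, and define $J_{m,n}$ likewise. The boxes $I_i\times J_j$ play the role of sites. The role of open horizontal and vertical bonds is played by the increasing events
\begin{align*}
H_{i,j}&=\LR(I_{i,i+1}\times J_j)\cap\TB(I_i\times J_j),\\
V_{i,j}&=\TB(I_i\times J_{j,j+1})\cap\LR(I_i\times J_j).
\end{align*}
The event $H_{i,j}$ depends only on bonds with both ends in $\ZZ_+\times J_j$, and $V_{i,j}$ only on bonds with both ends in $I_i\times\ZZ_+$. By \eqref{meet}, a top-bottom crossing of $I_i\times J_j$ links any left-right crossings of $I_{i-1,i}\times J_j$ and $I_{i,i+1}\times J_j$. Together with the symmetric statement, this gives, for $m\le n$,
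\begin{equation}\label{glue}
\bigcap_{i=m}^nH_{i,j}\subset\LR(I_{m,n+1}\times J_j),\qquad
\bigcap_{j=m}^nV_{i,j}\subset\TB(I_i\times J_{m,n+1}).
\end{equation}

\begin{definition}\label{grid}
An \emph{$\varepsilon$-grid} consists of intervals $(I_i)$, $(J_j)$ as above and nonnegative numbers $(r^H_i)$, $(r^V_j)$, all measurable functions of $\xi$, such that:
\begin{enumerate}
\item[(a)] each of the sequences $(r^H_i)_{i\ge0}$ and $(r^V_j)_{j\ge0}$ is i.i.d.\ with mean at most $\varepsilon$;
\item[(b)] almost surely, $R_\xi(H_{i,j})\le r^H_i$ and $R_\xi(V_{i,j})\le r^V_j$ for all $i,j\ge0$.
\end{enumerate}
\end{definition}

Nothing is required of the lengths of the intervals or of the gaps between them.

Given an $\varepsilon$-grid with $0<\varepsilon\le\frac1{25}$, apply the construction of Section~\ref{grouping} to $(r^H_i)$ and to $(r^V_j)$. Call the selected indices $(n_m)$ and $(t_l)$, respectively. The \emph{renormalized grid} consists of the intervals
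\begin{equation}\label{new}
I'_m=I_{n_m,n_m+1},\qquad J'_l=J_{t_l,t_l+1},
\end{equation}
and of the numbers $r^{\prime H}_m$, $r^{\prime V}_l$ given by \eqref{def-r}. Thus a new interval spans two consecutive old ones that are joined by a low resistance. The new intervals on each axis are disjoint because selected indices are even.

\subsection{Percolation on the renormalized lattice}

\begin{lemma}[Main estimate]\label{step}
For $0<\varepsilon\le\frac1{25}$, the renormalized grid of an $\varepsilon$-grid is an $(\varepsilon/2)$-grid.
\end{lemma}

\begin{proof}
Property (a) is Lemma~\ref{halving}. For (b), by symmetry it is enough to consider
\[
H'_{m,l}=\LR(I'_{m,m+1}\times J'_l)\cap\TB(I'_m\times J'_l).
\]
Write $n=n_m$, $\bar n=n_{m+1}$ and $t=t_l$, so that $r^H_n$, $r^H_{\bar n}$ and $r^V_t$ are at most $2\varepsilon$. Let $s_m$ be given by \eqref{def-s} for the sequence $(r^H_i)$.

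For $j\in\{t,t+1\}$, let $A_j=\bigcap_{i=n}^{\bar n}H_{i,j}$. By the series law, $R_\xi(A_j)\le s_m$. By \eqref{glue}, each $A_j$ implies $\LR(I'_{m,m+1}\times J'_l)$. The events $A_t$ and $A_{t+1}$ are independent under $\PP_\xi$, since $J_t$ and $J_{t+1}$ are disjoint. The parallel law gives
\[
R_\xi\big(\LR(I'_{m,m+1}\times J'_l)\big)\le s_m/25 .
\]
Similarly, $V_{n,t}$ and $V_{n+1,t}$ are independent under $\PP_\xi$, each has resistance at most $r^V_t\le2\varepsilon$, and each implies $\TB(I'_m\times J'_l)$. Hence
\[
R_\xi\big(\TB(I'_m\times J'_l)\big)\le2\varepsilon/25 .
\]
The series law and \eqref{def-r} now give $R_\xi(H'_{m,l})\le r^{\prime H}_m$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

We first show that a $\frac1{25}$-grid forces percolation, and then construct one.

\subsection{Joining the scales}\label{scales}

\begin{proposition}\label{criterion}
If there is a $\frac1{25}$-grid, then $\PP$-almost surely there is an infinite open cluster.
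\end{proposition}

\begin{proof}
Iterating Lemma~\ref{step}, we obtain for each $k\ge0$ an $\varepsilon_k$-grid, where $\varepsilon_k=2^{-k}/25$. We mark its intervals and events with a superscript $k$. Let $n(k)$ and $t(k)$ be its first selected indices in the two directions. Let $G_k$ be the event that $n(k)\le k$, that $t(k)\le k$, and that $H^k_{i,j}$ and $V^k_{i,j}$ occur for all $0\le i,j\le k$.

By \eqref{gamma}, each of $n(k)$ and $t(k)$ exceeds $k$ with probability at most $2^{-k/2}$. Since $\PP_\xi(A^c)\le R_\xi(A)$, Definition~\ref{grid} shows that each $H^k_{i,j}$ and each $V^k_{i,j}$ fails with $\PP$-probability at most $\varepsilon_k$. Therefore
\[
\PP(G_k^c)\le2\cdot2^{-k/2}+2(k+1)^2\varepsilon_k .
\]
By the Borel--Cantelli lemma, almost surely $G_k$ occurs for all $k$ from some $K$ on.

For $k\ge K$, \eqref{glue} provides an open left-right crossing $h_k$ of $I^k_{0,k+1}\times J^k_0$ and an open top-bottom crossing $v_k$ of $I^k_{n(k)}\times J^k_{0,k+1}$. By \eqref{meet}, $v_k$ meets $h_k$. It also meets $h_{k+1}$, again by \eqref{meet}, because \eqref{new} gives
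\[
I^k_{n(k)}\subset I^{k+1}_0\qquad\text{and}\qquad
J^{k+1}_0=J^k_{t(k),t(k)+1}\subset J^k_{0,k+1}.
\]
So all the paths $h_k$, $k\ge K$, lie in one open cluster. This cluster is infinite, since $h_k$ has at least $k+2$ vertices.
\end{proof}

\subsection{The initial grid. Conclusion for all $p_g>p_c$}

We return to the model of Theorem~\ref{main}. By \eqref{kesten}, we can fix $N=N(p_g)$ such that $c=c_N(p_g)$ satisfies $c^{-100}-1\le\frac1{50}$. Set
\[
\widehat\delta(p_b,p_g)=\frac{p_b^{200N}}{51N},
\]
and let $\delta<\widehat\delta(p_b,p_g)$.

Cut $\ZZ_+$ into the blocks $[mN,(m+1)N-1]$, $m\ge0$. Let $I_0<I_1<\cdots$ be the blocks on which $\xi^H$ vanishes identically, and let $g_i$ be the number of blocks strictly between $I_i$ and $I_{i+1}$. The $g_i$ are i.i.d.\ geometric variables, with $\PP(g_i=g)\le(N\delta)^g$ for $g\ge1$. Put
\[
r^H_i=\begin{cases}
c^{-100}-1&\text{if }g_i=0,\\
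p_b^{-200Ng_i}&\text{if }g_i\ge1.
\end{cases}
\]
Define $(J_j)$ and $(r^V_j)$ from $\xi^V$ in the same way.

\begin{lemma}\label{initial}
These intervals and numbers form a $\frac1{25}$-grid.
\end{lemma}

\begin{proof}
By symmetry we treat only the horizontal direction. The $r^H_i$ are i.i.d., and
\[
\EE r^H_0\le\frac1{50}+\sum_{g\ge1}\big(N\delta\,p_b^{-200N}\big)^g
\le\frac1{50}+\sum_{g\ge1}51^{-g}=\frac1{25}.
\]
This is (a). For (b), note that every vertical line with abscissa in some $I_i$ is useful, and so is every horizontal line with ordinate in some $J_j$.

Suppose that $g_i=0$. Then $I_{i,i+1}\times J_j$ is a rectangle of $2N\times N$ vertices, all of whose bonds are useful and belong to good ladders. It is crossed from left to right with probability $c$. Such a crossing contains a left-right crossing of the square $I_i\times J_j$, so by symmetry $\PP_\xi(\TB(I_i\times J_j))\ge c$. Harris' inequality gives $\PP_\xi(H_{i,j})\ge c^2$.

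Suppose that $g_i\ge1$. The event $H_{i,j}$ occurs if the bottom side and the left side of $I_{i,i+1}\times J_j$ are entirely open. These sides have fewer than $(g_i+3)N\le4Ng_i$ bonds, all useful. Hence $\PP_\xi(H_{i,j})\ge p_b^{4Ng_i}$.

In both cases $R_\xi(H_{i,j})\le r^H_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{initial} and Proposition~\ref{criterion}, for almost every $\xi$ there is a vertex $v$ with $\PP_\xi\{v\leftrightarrow\infty\}>0$. This vertex is an end of a useful bond, so it lies on a useful line. Following that line to an axis, and the axis to the origin, we get a finite path of useful bonds from $v$ to $0$. The path is open with positive $\PP_\xi$-probability, and Harris' inequality yields $\PP_\xi\{0\leftrightarrow\infty\}>0$.
\end{proof}

\begin{remark}
The independence between $\xi^H$ and $\xi^V$ was never used. The theorem therefore holds for any coupling of the two i.i.d.\ sequences, for instance $\xi^H=\xi^V$. The convention $p_b<p_g$ can be dropped as well, on replacing $p_b$ by $\min\{p_b,p_g\}$ in this subsection.
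\end{remark}

\section{An application}\label{application}

Proposition~\ref{criterion} can also be applied with intervals reduced to points. This gives a moment criterion whose proof does not need \eqref{kesten}.

\begin{proposition}\label{moment}
Let $\xi=((p^H_i)_{i\ge0},(p^V_i)_{i\ge0})$, where each of the two sequences is i.i.d.\ with values in $(0,1]$. Given $\xi$, open the bonds independently, those of $\cE^a_i$ with probability $p^a_i$. If
\[
\EE\big[(p^a_0)^{-50}\big]\le\tfrac{26}{25}\qquad\text{for }a=H,V,
\]
then $\PP_\xi\{0\leftrightarrow\infty\}>0$ for almost every $\xi$.
\end{proposition}

\begin{proof}
Take $I_i=J_i=\{i\}$ and $r^a_i=(p^a_i)^{-50}-1$. Each of the events $H_{i,j}$ and $V_{i,j}$ then says that one bond is open, so this is a $\frac1{25}$-grid. Apply Proposition~\ref{criterion}, and connect the origin by Harris' inequality as above.
\end{proof}

The randomly stretched lattice of \cite{JMP,Ho} is the case $p^a_i=p^{W^a_i}$, where the lengths $W^a_i$ are independent copies of a positive random variable $W$.

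\begin{corollary}
If $\EE e^{\lambda W}<\infty$ for some $\lambda>0$, then the stretched lattice percolates for all $p<1$ close enough to $1$. If $\PP(W=n)=(1-\rho)\rho^{n-1}$ for $n\ge1$, where $0<\rho<1$, then it percolates whenever
\[
p\ge1-\frac{1-\rho}{1300}.
\]
\end{corollary}

\begin{proof}
In the first case, $\EE p^{-50W}\to1$ as $p\uparrow1$ by dominated convergence. In the second, $p^{50}-\rho\ge1-\rho-50(1-p)\ge\frac{25}{26}(1-\rho)$, and so
\[
\EE p^{-50W}=\frac{1-\rho}{p^{50}-\rho}\le\frac{26}{25}.\qedhere
\]
\end{proof}

\begin{remark}
The geometric case contains Hoffman's theorem \cite{Ho}. The explicit range given in \cite{HSST}, whose authors did not seek to optimize it, is $\rho\le10^{-96}$ and $p^4\ge1-10^{-60}$. They also prove that there is no percolation for any $p<1$ when $W$ has no exponential moment. Thus the assumption of a finite negative moment in Proposition~\ref{moment} reflects a real feature of these models, although the exponent $50$ is only a convenient choice.
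\end{remark}

\end{document}
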